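# Self-regularized entropy beyond the q-metric: How prolate must a quantum black hole be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the canonical entropy $S$ of a massless scalar field, with the brick wall removed, in the static vacuum geometries generated by a Weyl rod of bounded non-negative density. We use no WKB, near-horizon or separability approximation. The $q$-metric has finite entropy if and only if it is prolate, $-1<q<0$; for oblate deformations infinitely many modes collect at the poles. For $-1/4\le q<0$ we obtain $\ln S$ in closed form up to an explicit logarithmic error. This corrects the coefficient of $q^{-2}$ found by Faraji and Afshordi, and matching to astrophysical Bekenstein-Hawking entropies gives $-0.19<q<-0.16$. We then show that the resulting violation of the no-hair relation holds for every density profile. Any rod with $S\le10^{100}$ at the Hawking temperature has quadrupole moment $M_2>M^3/10$. As $S\to\infty$, the least quadrupole compatible with entropy $S$ is asymptotic to $\frac43M^3\sqrt{\ln\ln S/\ln S}$, and the $q$-metric attains this value asymptotically.

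## I. INTRODUCTION

One candidate for the origin of black hole entropy [1,2] is the thermal atmosphere of quantum fields near the horizon. In the Schwarzschild geometry this atmosphere has infinite entropy, and 't Hooft's brick-wall model [3] makes it finite with a mirror placed just outside the horizon. It is natural to ask whether the geometry can take the place of the mirror, and what this would imply for the multipoles seen far away.

Faraji and Afshordi [4] proposed such a mechanism in the Zipoy-Voorhees $q$-metric [5]. From a WKB count in a near-horizon model with an effective angular eigenvalue, they found a finite entropy for either sign of small $q$. At the Hawking temperature their result is

$$
\ln S=\frac{2}{q^2}\ln\frac{1}{e\pi^2q^4}+O(1/q),
$$

and matching it to the Bekenstein-Hawking entropy $S_{\rm BH}$ gave $|q|\simeq0.18$–$0.19$. They expected other bumpy metrics to behave similarly, and left these for future work.

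The exact wave equation does not separate [6], so it is not obvious that this count survives in the full geometry. An estimate for one family of metrics also leaves open whether another deformation could achieve the same entropy with a much smaller quadrupole. In this paper we settle both questions for Weyl rods of arbitrary bounded non-negative density.

1. Self-regularization selects a sign. It occurs for the prolate $q$-metric, and it fails for the oblate $q$-metric and for the Erez-Rosen metric.
2. For the prolate $q$-metric we bound $\ln S$ from both sides. The factor $\pi^2$ above must be replaced by $\pi j$, where $j=2.4048\ldots$ is the first zero of the Bessel function $J_0$.
3. A bound on the entropy forces a minimum quadrupole, whatever the density profile. The bound we prove is asymptotically optimal.

The directional structure of the $q$-metric singularity was analysed by Kodama and Hikida [7], and its effect on quantum probes in Ref. [8]. Rods of variable density are a known way to represent Weyl solutions [9,10]. The closest mathematical results are the Weyl laws for singular metrics of Refs. [11–13]. In particular, Refs. [12,13] show that a metric with a power-law blow-up at a boundary at finite distance has discrete spectrum and can have an anomalous counting exponent. Those theorems concern conformal blow-up along a smooth boundary, with a constant or $C^1$ exponent, at asymptotically high frequency. Our problem has anisotropic blow-up, poles and a merely measurable density, and it requires estimates at fixed temperature that are uniform as $q\to0$.

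As in Ref. [4], the singular metric is an effective exterior, the field is a free probe, and $T_{\rm H}=1/(8\pi M)$ and $S_{\rm BH}$ are external inputs. Section II describes the geometries. Section III sets up the wave operator and identifies the divergent cases, and Section IV counts the modes. Section V derives the quadrupole bound, and Section VI concludes. We set $G=c=\hbar=k_B=1$.

## II. SPACE-TIME

### A. Weyl rods

We consider the static, axisymmetric vacuum metrics [9]

$$
ds^2=-e^{2U}dt^2+e^{-2U}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right],\tag{1}
$$

$$
U=-\frac12\int\frac{\lambda(\zeta)\,d\zeta}{R},\qquad
\gamma_\rho=\rho(U_\rho^2-U_z^2),\qquad \gamma_z=2\rho U_\rho U_z,\tag{2}
$$

where $R=\sqrt{\rho^2+(z-\zeta)^2}$ and $\gamma\to0$ at infinity. The density $\lambda$ is bounded, measurable, non-negative and compactly supported, with positive integral. By *the rod* we mean the smallest closed interval outside which $\lambda$ vanishes. With the origin at the centre of mass, the Geroch mass and quadrupole are [14]

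$$
M=\frac12\int\lambda\,d\zeta,\qquad M_2=\frac12\int\zeta^2\lambda\,d\zeta-\frac{M^3}{3}.\tag{3}
$$

A prolate source has $M_2>0$. Schwarzschild corresponds to $\lambda=1$ on $[-M,M]$.

The $q$-metric has $\lambda=\delta:=1+q$ on $[-m,m]$. With $\rho=\sqrt{r^2-2mr}\,\sin\theta$ and $z=(r-m)\cos\theta$, it reads

$$
ds^2=-\Big(1-\frac{2m}{r}\Big)^{\delta}dt^2+\Big(1-\frac{2m}{r}\Big)^{1-\delta}\left[\Sigma^{1-\delta^2}\Big(\frac{dr^2}{1-2m/r}+r^2d\theta^2\Big)+r^2\sin^2\theta\,d\phi^2\right],\tag{4}
$$

where $\Sigma=1+m^2\sin^2\theta/(r^2-2mr)$. For $q<0$ we write

$$
\varepsilon=-q=1-\delta,\qquad a=\varepsilon^2,\qquad b=\delta^2,\qquad D=\frac{1+b}{a},\qquad Q_\varepsilon=\frac{\delta^{-2}-1}{3}.\tag{5}
$$

Then $M=\delta m$ and $M_2=Q_\varepsilon M^3$.

### B. Geometry near the rod

The mode count depends on $\gamma$ and on

$$
\Lambda:=\rho\,e^{\gamma-2U}.\tag{6}
$$

A null signal moving in the $\rho$ direction takes time $\Lambda\,d\ln\rho$. On a Schwarzschild horizon $\Lambda=4M$, so the travel time is infinite.

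Let $\vartheta$ be the angle subtended at $(\rho,z)$ by two points $\zeta,\zeta'$ of the axis, and define

$$
K=\frac{1-\cos\vartheta}{(\zeta-\zeta')^2}\ge0,\qquad h:=1-\lambda .\tag{7}
$$

The deficit $h$ equals $1$ off the rod. The kernel $K$ is the interaction term of the two-particle Chazy-Curzon solution [9]. In Appendix A we verify the exact formulas

$$
\gamma=-\frac14\iint K\,\lambda(\zeta)\lambda(\zeta')\,d\zeta\,d\zeta',\qquad
\ln\frac{\Lambda}{\rho}=\frac14\iint K\,[1-h(\zeta)h(\zeta')]\,d\zeta\,d\zeta',\tag{8}
$$

with both integrals over the whole plane.

To extract their behaviour at small $\rho$, we average a bounded function $f$ on each side of the height $z$:

$$
\bar f_\pm(p)=p\int_0^\infty e^{-px}f(z\pm x)\,dx .\tag{9}
$$

Appendix A converts Eq. (8) into

$$
\gamma=-\int_0^{1/\rho}\bar\lambda_+\bar\lambda_-\frac{dp}{p}+\mathcal R[\lambda],\tag{10}
$$

$$
\ln\Lambda=\ln2\rho-\gamma_E+\int_0^{1/\rho}(1-\bar h_+\bar h_-)\frac{dp}{p}+\mathcal R[h],\tag{11}
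$$

where $\gamma_E$ is Euler's constant. The remainder obeys $|\mathcal R[f]|\le(\gamma_E+\ln2)\sup f^2$. For $0\le f\le1$ it also obeys

$$
-\sum_\pm\Big(\rho\int_0^\infty e^{-\rho p}\bar f_\pm\,dp\Big)^2\le\mathcal R[f]\le\gamma_E .\tag{12}
$$

Thus $\Lambda$ is governed by the product of the deficits on the two sides of $z$. In the $q$-metric this product tends to $q^2$ in the interior of the rod, but to $-q$ at its ends.

## III. WAVE OPERATOR SETUP

### A. Cavity modes and entropy

To remove the trivial infinite-volume divergence, we enclose the field in a bounded axisymmetric cavity with a Dirichlet mirror. We require the cavity to contain all points within Euclidean $(\rho,z)$ distance $M/10$ of the rod.

Since $\sqrt{-g}=\rho e^{2\gamma-2U}$, the solutions $e^{-i\omega t}\varphi$ of the massless wave equation are the stationary points of $\mathcal E[\varphi]-\omega^2\|\varphi\|^2$, where

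$$
\mathcal E[\varphi]=\int\left(|\rho\varphi_\rho|^2+\rho^2|\varphi_z|^2+e^{2\gamma}|\varphi_\phi|^2\right)\frac{d\rho}{\rho}\,dz\,d\phi,\qquad
\|\varphi\|^2=\int\Lambda^2|\varphi|^2\frac{d\rho}{\rho}\,dz\,d\phi .\tag{13}
$$

Consider Lipschitz functions compactly supported in the part of the cavity with $\rho>0$. Let $N(\omega)$ be the supremum of the dimensions of the spaces of such functions on which $\mathcal E<\omega^2\|\cdot\|^2$. By the min-max principle, $N(\omega)$ is the increasing limit of the number of brick-wall modes below $\omega$ as the wall is removed. It is the counting function of the Friedrichs extension of the spatial wave operator. Every other non-negative self-adjoint extension has at least as many modes, so our lower bounds apply to those as well.

An oscillator with $w=\omega/T$ has entropy $\mathcal S(w)=w/(e^w-1)-\ln(1-e^{-w})$. Summing over modes gives

$$
S(T)=\int_0^\infty N(Tw)\,\frac{we^w}{(e^w-1)^2}\,dw .\tag{14}
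$$

By monotone convergence, this is the limit of the brick-wall entropy. Since $N$ is non-decreasing, for every $w>0$

$$
S(T)\ge N(Tw)\,\mathcal S(w)\ge N(Tw)\,(1+w)e^{-w}.\tag{15}
$$

### B. Comparison of rods

Suppose that $0\le\lambda_1\le\lambda_2\le1$. Because $K\ge0$, Eq. (8) gives $\gamma_2\le\gamma_1$ and $\Lambda_2\ge\Lambda_1$ everywhere. The denser rod therefore has the smaller energy and the larger norm in Eq. (13). In the same coordinate cavity,

$$
N_1(\omega)\le N_2(\omega),\qquad S_1(T)\le S_2(T).\tag{16}
$$

Enlarging the cavity can also only increase $N$.

### C. Rods that reach the Schwarzschild density

Suppose that, at one height $z$ on the rod, $\Lambda(\rho,z)$ stays above a positive constant as $\rho\to0$. Equation (2) gives $|\nabla U|=O(1/\rho)$ and $|\nabla\gamma|=\rho|\nabla U|^2$, hence $|\nabla\ln\Lambda|=O(1/\rho)$. So $\Lambda$ is uniformly bounded below on the disjoint discs of radius $\rho_n/2$ centred at $(\rho_n,z)$, where $\rho_n=4^{-n}M/10$ and $n\ge1$.

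Place a rescaled copy of one axisymmetric bump function on each disc. Its energy is $O(\rho_n)$, and its squared norm is at least a constant times $\rho_n$. Hence $N(\omega)=\infty$ at some finite $\omega$, and $S(T)=\infty$ at every $T>0$. By Eq. (11), this happens whenever

$$
\sup_{P>1}\int_1^P\bar h_+\bar h_-\frac{dp}{p}<\infty .\tag{17}
$$

Now assume that the mean of $\lambda$ over some interval $[\alpha,\beta]$ is at least $1$. The primitive $H(\zeta)=\int_0^\zeta h$ satisfies $H(\alpha)\ge H(\beta)$ and tends to $-\infty$ on the left. It therefore attains its maximum over $(-\infty,\beta]$ at some $z<\beta$. This point lies on the rod, because $H'=1$ elsewhere. Integration by parts gives

$$
\bar h_\pm=\pm p^2\int_0^\infty e^{-px}[H(z\pm x)-H(z)]\,dx .
$$

Thus $\bar h_-$ is non-negative and bounded, while the positive part of $\bar h_+$ is exponentially small at large $p$. Condition (17) follows, and the entropy is infinite.

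This covers every $q\ge0$. By Lebesgue's differentiation theorem, it also covers every density that exceeds $1$ on a set of positive measure. The argument does not use $\lambda\ge0$, so it applies as well to the Erez-Rosen metric, whose density $1+q_2P_2(\zeta/m)$ on $[-m,m]$ has mean $1$ [10].

Finally, suppose that $\lambda$ is Hölder continuous on the rod and has maximum $1$, attained at $z$. Then one of $\bar h_\pm$ decays as a power of $p$, and (17) holds again.

## IV. MODE COUNTING AND CANONICAL ENTROPY

Throughout this section $0<\varepsilon\le1/4$, so that $a\le1/16$ and $25\le D\le2/a$. We denote the positive zeros of $J_0$ by $j=j_1<j_2<\cdots$.

### A. Upper bound for the q-metric

Set $m=1$ and take the cavity $r<r_0$. In terms of $v=2\sqrt{1-2/r}$ and $s=\ln v$, the metric (4) gives

$$
\begin{aligned}
\mathcal E&=\int\Big[|\varphi_s|^2+\frac{r^2v^2}{4}\Big(|\varphi_\theta|^2+\frac{\Sigma^{1-b}}{\sin^2\theta}|\varphi_\phi|^2\Big)\Big]\sin\theta\,ds\,d\theta\,d\phi,\\
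\|\varphi\|^2&=\int r^4(v/2)^{4\varepsilon}\,\Sigma^{1-b}|\varphi|^2\sin\theta\,ds\,d\theta\,d\phi .
\end{aligned}\tag{18}
$$

**A separable comparison problem.** On the equator, where $\Sigma=4(r-1)^2/(rv)^2$, the function $\Sigma^{1-b}$ is largest and $\Sigma^{1-b}/\sin^2\theta$ is smallest. We also have $1\le r-1\le(r/2)^2$. It follows that the coefficients of $|\varphi_\theta|^2$ and $|\varphi_\phi|^2$ are at least $v^2$ and $v^{2b}$. The weight in the norm is at most

$$
16^\delta(r/2)^{2+2b}(r-1)^{2-2b}v^{2a}\le16^\delta g\,v^{2a},\qquad g:=(r/2)^5 .
$$

Define $\tau=s+\int_{-\infty}^s(g-1)\,ds$, so that $d\tau=g\,ds$. In the cavity $0\le\tau-s\le\Delta$, where

$$
2\Delta=\int_1^{r_0/2}\frac{x^5-1}{x(x-1)}\,dx .
$$

Put $A^2=g(r_0)e^{2\Delta}$ and $\Omega=4^\delta\omega$. Expand $\varphi$ in the orthogonal basis $P_l(\cos\theta)e^{ik\phi}$, with $l\ge0$ and $k\in\mathbb Z$. Then $\mathcal E-\omega^2\|\varphi\|^2$ is bounded below by the direct sum of the forms

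$$
\int\left(|f'|^2+V_{lk}|f|^2\right)d\tau,\qquad V_{lk}=\frac{l^2e^{2\tau}+k^2e^{2b\tau}}{A^2}-\Omega^2e^{2a\tau}.\tag{19}
$$

Here $f$ vanishes at the mirror $\tau=\tau_0$ and is extended by zero beyond it. If $n_{lk}$ is the number of negative directions of (19), then $N(\omega)\le\sum n_{lk}$.

**Radial spectrum.** Define $\tau_n$ by $\Omega e^{a(\tau_n+1)}=aj_n$, and let $c_n^2=1+a^2j_n^2$. In the variable $e^{a\tau}/a$, the Dirichlet form

$$
\int_{-\infty}^{\tau_n+1}\left(|f'|^2-\Omega^2e^{2a\tau}|f|^2\right)d\tau
$$

is that of radial functions on a flat disc of radius $j_n/\Omega$. It has $n-1$ negative directions. In particular, $n_{lk}<n$ in every sector if $\tau_n+1\ge\tau_0$.

Suppose next that $l\ge Ac_ne^{-\tau_n}$ or $|k|\ge Ac_ne^{-b\tau_n}$. Since $a\le b\le1$, we have $V_{lk}\ge1$ for $\tau\ge\tau_n$. This part of the integral (19) is therefore at least $|f(\tau_n)|^2$. Replace $f$ there by the linear function that reaches zero at $\tau_n+1$, whose kinetic energy is exactly $|f(\tau_n)|^2$. This linear operation bounds (19) below by the disc form, so again $n_{lk}<n$.

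**Sum over sectors.** When $\tau_n+1<\tau_0$, both thresholds above exceed $1$, because $e^{\tau_0}\le2A$. The number of sectors with $n_{lk}\ge n$ is thus at most

$$
6A^2c_n^2e^{-(1+b)\tau_n}\le6e^2A^2c_n^2\left(\frac{\Omega}{aj_n}\right)^D .
$$

Using $j_n>(n-\frac14)\pi$ [15] and $D\ge25$, we have $\sum_nc_n^2(j/j_n)^D<1.03$. Restoring $m$, we obtain for all $\omega>0$

$$
N(\omega)\le46A^2\left(\frac{4^\delta m\omega}{aj}\right)^D .\tag{20}
$$

The constant $A$ depends only on $r_0/m$. For $r_0=3m$ we have $2\Delta<3.34$, $A^2<215$ and $46A^2<10^4$.

Any density with essential supremum below $1$ is dominated by that of a $q$-metric with $0<\varepsilon\le1/4$. Equations (14), (16) and (20), together with Sec. III C, give the following.

**Result 1.** *The entropy is finite at every temperature if $\operatorname{ess\,sup}\lambda<1$. It is infinite at every temperature if $\lambda$ has mean at least $1$ on some interval. For a density that is Hölder continuous on the rod, it is finite if and only if $\max\lambda<1$. In particular, the $q$-metric has finite entropy if and only if $-1<q<0$.*

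### B. Lower bound for a general rod

Let $0\le\lambda\le1$. For a given $\varepsilon$, define

$$
F_\varepsilon(T):=D\,\ln\left(\frac{4^\delta D\,MT}{e\,j\,\delta\,\varepsilon^2}\right),\tag{21}
$$

and use units in which $M=\delta$.

Fix $\sigma$ with $\varepsilon/2\le\sigma\le1$. We call a height $z$ *dense* if there are $L_\pm>0$ with $L_++L_-=2$ and $L_+L_-\ge\sigma$ such that

$$
\bar\lambda_\pm(p)\ge\delta\left(1-e^{-pL_\pm}\right)\quad\text{for all }p>0.\tag{22}
$$

This says that the averages on both sides are at least those of a $q$-metric rod of the same mass. A dense height necessarily lies on the rod.

Assume that an interval $I$ of length $|I|\ge a$ contains a measurable set $E$ of dense heights with $|E|\ge\eta|I|$, where $\eta>0$. We construct modes in the region $\rho\le\rho_0$, where

$$
\rho_0\le e^{7-1/a}<a^2/20 .
$$

**Metric bounds.** Recall that $\int_0^x(1-e^{-u})\,du/u=\ln x+\gamma_E+E_1(x)$, where $E_1$ is positive and decreasing. At a dense height $0\le\bar h_\pm\le\varepsilon+\delta e^{-pL_\pm}$, so

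$$
1-\bar h_+\bar h_-\ge\varepsilon\delta\sum_\pm\left(1-e^{-pL_\pm}\right)+b\left(1-e^{-2p}\right).
$$

Since $L_\pm\ge\varepsilon/4$, we have $\rho/L_\pm\le\varepsilon/50$, and Eq. (12) gives $\mathcal R[h]\ge-2(1.02)^2a$. Insert these bounds in Eq. (11), and use $2\varepsilon\delta+b=1-a$ and $1+b=2\delta+a$. The result is

$$
\Lambda(\rho,z)\ge4^\delta\sigma^{\varepsilon\delta}e^{-2a}\rho^a\qquad(z\in E,\ \rho\le\rho_0).\tag{23}
$$

At the same heights, Eq. (22) gives

$$
\int_0^{1/\rho_0}\bar\lambda_+\bar\lambda_-\frac{dp}{p}\ge b\Big(\ln\frac{\sigma}{2\rho_0}+\gamma_E\Big).
$$

Moving $z$ by at most $\rho_0$ changes this integral by at most $1$, because $|\partial_z(\bar\lambda_+\bar\lambda_-)|=p\lambda|\bar\lambda_+-\bar\lambda_-|\le p$. Equations (10) and (12), with $e^{\gamma_E}<2$, now imply

$$
e^{\gamma(\rho,z)}\le6\rho_0^b/\sigma\qquad(\operatorname{dist}(z,E)\le\rho_0,\ \rho\le\rho_0).\tag{24}
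$$

**Cells.** Divide the $z$ axis into cells of length $\rho_0$, and let $\chi_i(z)$ be the half-wave of the sine on the $i$th cell. Put $d_i=\int_E\chi_i^2/\int\chi_i^2\in[0,1]$.

The average of $\sum d_i$ over translations of the grid is $|E|/\rho_0$. Choose a grid for which the sum is at least this large. At most $|I|/\rho_0+2$ of the $d_i$ are non-zero. The number of cells with $d_i\ge\eta e^{-2a}$ is therefore at least

$$
\eta\left[(1-e^{-2a})\frac{|I|}{\rho_0}-2\right]\ge\frac{a\eta|I|}{\rho_0}.
$$

We keep only these cells.

**Trial modes.** Let $x=\ln(\rho_0/\rho)$. Take $f(x)=J_0(je^{-ax})$ for $0\le x\le a^{-2}$, continue it linearly to zero at $x=2a^{-2}$, and set $f=0$ elsewhere. With $c=jJ_1(j)=1.2484\ldots$, we have $0\le f\le\min(1,acx)$ for $x\ge0$. The standard Bessel integrals [15] give

$$
\int f'^2dx\le\frac{ac^2}{2}+a^2,\qquad \int e^{-2x}f^2dx\le\frac{a^2c^2}{4},
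$$

$$
\int f^2dx\le\frac{4}{3a^2},\qquad \int e^{-2ax}f^2dx\ge\frac{c^2}{2aj^2}-\frac{e^{-2/a}}{2a}.
$$

Consider the functions $\varphi=f(x)\chi_i(z)e^{ik\phi}$ with $|k|\le a^2\sigma\rho_0^{-b}/6$. They are supported in the cavity and are mutually orthogonal for both forms in Eq. (13). By Eq. (24), $k^2e^{2\gamma}\le a^4$ on their supports. Hence

$$
\frac{\mathcal E[\varphi]}{2\pi\int\chi_i^2}\le\frac{ac^2}{2}\Big[1+a\Big(\frac{14}{3c^2}+\frac{\pi^2}{2}\Big)\Big]\le\frac{ac^2}{2}(1+7.93a).
$$

To bound the norm from below, we restrict its integral to $z\in E$ and use Eq. (23). This gives

$$
\frac{\mathcal E[\varphi]}{\|\varphi\|^2}<\left(\frac{aj\,e^{7a}}{4^\delta\mu\,\rho_0^a}\right)^2=:\omega^2,\qquad \mu:=\sqrt\eta\,\sigma^{\varepsilon\delta}.\tag{25}
$$

Multiplying the number of cells by the number of values of $k$, we find

$$
N(\omega)\ge\frac{a^3\sigma\eta|I|}{6}\,\rho_0^{-1-b}\ge\frac{a^3\sigma\eta|I|}{6e^{14}}\left(\frac{4^\delta\mu\omega}{aj}\right)^D .
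$$

Choose $\rho_0$ so that $\omega=DT$. The requirement $\rho_0\le e^{7-1/a}$ becomes $F_\varepsilon+D\ln\mu\ge0$. Under this condition, Eq. (15) with $w=D\ge1/a$ yields

$$
\ln S(T)\ge F_\varepsilon(T)+D\ln\mu+\ln\left(a^2\sigma\eta|I|\right)-16 .\tag{26}
$$

### C. Entropy of the q-metric

For the $q$-metric with $m=1$, Eq. (22) is an equality with $L_\pm=1\mp z$. Take $E=I=[-\sqrt\varepsilon/2,\sqrt\varepsilon/2]$, $\eta=1$ and $\sigma=1-\varepsilon/4$. Then $D\ln\mu\ge-8/15$, and Eq. (26) applies as soon as $F_\varepsilon\ge1$.

For the upper bound, insert Eq. (20) in Eq. (14). Stirling's formula gives

$$
\int_0^\infty\frac{w^{D+1}e^w}{(e^w-1)^2}\,dw=\Gamma(D+2)\sum_{n\ge1}n^{-D-1}\le\frac{8}{\varepsilon^3}\Big(\frac De\Big)^D .
$$

Combining the two bounds, we arrive at the following.

**Result 2.** *For the $q$-metric with $-1/4\le q<0$, in a cavity $r<r_0$ with $r_0\ge3m$, and at any temperature with $F_\varepsilon(T)\ge1$,*

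$$
F_\varepsilon(T)+\tfrac92\ln\varepsilon-17\;\le\;\ln S(T)\;\le\;F_\varepsilon(T)-3\ln\varepsilon+C .\tag{27}
$$

*The constant $C$ depends only on $r_0/m$, and $C=12$ suffices for $r_0=3m$.*

In particular, at fixed $q$ and high temperature the entropy is of order $T^D$, with $D=2/q^2+2/q+1$. At the Hawking temperature,

$$
F_\varepsilon(T_{\rm H})=D\ln\frac{4^{-\varepsilon}D}{2\pi ej\,\delta\,\varepsilon^2},
$$

which exceeds $2D$ throughout our range. Expanding as $q\to0^-$ gives

$$
\ln S(T_{\rm H})=\frac{2}{q^2}\ln\frac{1}{e\pi jq^4}+\frac2q\ln\frac{4}{e\pi jq^4}+O\Big(\ln\frac1{|q|}\Big).\tag{28}
$$

### D. Discussion of Result 2

Equation (28) confirms the leading $q^{-2}\ln q^{-4}$ growth found in Ref. [4], for negative $q$. The coefficient of $q^{-2}$ differs because the radial problem near the singularity is that of a disc. Its lowest mode has phase $j$, whereas the quantization rule $\omega L=n\pi$ used in Ref. [4] assigns it phase $\pi$.

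For $q>0$ the discrepancy is qualitative. The near-horizon scaling used in Ref. [4] holds where $\Sigma\gg1$, which excludes the poles. At a pole, Eq. (11) gives $\Lambda\sim\rho^{-q}$ up to bounded factors. The trial modes of Sec. III C then have frequencies tending to zero.

The following values of Eq. (21) suffice for our numerical statements.

| $\varepsilon$ | $D$ | $F_\varepsilon(T_{\rm H})$ | $Q_\varepsilon$ |
|---|---|---|---|
| 0.19 | 45.88 | 155.0 | 0.1747 |
| 0.16 | 66.63 | 273.3 | 0.1391 |
| 0.13 | 103.96 | 516.5 | 0.1071 |

At $T=T_{\rm H}$, both sides of Eq. (27) decrease with $\varepsilon$. For $r_0=3m$ they give $\ln S<173$ when $0.19\le\varepsilon\le1/4$, and $\ln S>247$ when $\varepsilon\le0.16$. Stellar to supermassive black holes have $10^{78}\le S_{\rm BH}\le10^{97}$, so that $179<\ln S_{\rm BH}<224$. Hence, in this cavity, any solution of $S(T_{\rm H})=S_{\rm BH}$ with $q\ge-1/4$ satisfies

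$$
-0.19<q<-0.16 .\tag{29}
$$

## V. OBSERVATIONAL PROSPECTS

### A. From entropy to multipoles

We now show that a rod with a small quadrupole has many dense heights, however irregular it is. The argument adapts the contact-set method of Alexandrov, Bakelman and Pucci [16] to the mass coordinate along the rod.

Let $0<\varepsilon\le1/4$ and $\varepsilon/2\le\sigma\le1/2$, and suppose that

$$
M_2\le(1-4\sigma^2)\,Q_\varepsilon M^3 .\tag{30}
$$

We may assume $\lambda\le1$, since otherwise the entropy is infinite. We again set $M=\delta$.

**Mass coordinate.** For $-1<y<1$, let $X(y)$ be the smallest point with $\int_{-\infty}^{X(y)}\lambda=\delta(1+y)$. The map $X$ carries the measure $\delta\,dy$ to $\lambda\,d\zeta$. Because $\lambda\le1$, the function $X(y)-\delta y$ is non-decreasing. The $q$-metric has $X(y)=y$, and we measure the departure from it by

$$
\Psi(y)=\int_{-1}^y[X(u)-u]\,du .
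$$

The centre-of-mass condition gives $\Psi(\pm1)=0$, and $\Psi+\varepsilon y^2/2$ is convex. From $X^2\ge y^2+2y\Psi'$ and Eq. (3),

$$
M_2=\frac\delta2\int X^2dy-\frac{\delta^3}{3}\ge Q_\varepsilon M^3-\delta\int\Psi\,dy .
$$

Assumption (30) therefore implies

$$
\int_{-1}^1\Psi\,dy\ge\frac43\sigma^2(1-\delta^2)\ge\frac73\sigma^2\varepsilon .\tag{31}
$$

**Size of the contact set.** Let $\hat\Psi$ be the least concave majorant of $\Psi$ on $[-1,1]$, and let $\mathcal C$ be the set of interior points where $\hat\Psi=\Psi$. At a point of $\mathcal C$, a line touches $\Psi$ from above. Convexity of $\Psi+\varepsilon y^2/2$ then forces $X$ to be continuous there, with $\hat\Psi'=X(y)-y$. For $y<y'$ in $\mathcal C$, it follows that

$$
\delta(y'-y)\le X(y')-X(y)\le y'-y .\tag{32}
$$

Equivalently, $\hat\Psi'$ decreases by at most $\varepsilon(y'-y)$ between contact points. Off $\mathcal C$ it is locally constant. Thus $\hat\Psi'$ is Lipschitz, and $0\le-\hat\Psi''\le\varepsilon\mathbf 1_{\mathcal C}$ almost everywhere. Integrating by parts twice,

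$$
\int\Psi\,dy\le\int\hat\Psi\,dy=-\int\frac{1-y^2}{2}\,\hat\Psi''\,dy\le\frac\varepsilon2\int_{\mathcal C}(1-y^2)\,dy .
$$

By Eq. (31), the last integral is at least $14\sigma^2/3$. The region $|y|>1-\sigma$ contributes at most $2\sigma^2$ to it. So the compact set $\mathcal C_0=\mathcal C\cap\{|y|\le1-\sigma\}$ has measure at least $8\sigma^2/3$.

By Eq. (32) and $\delta\ge3/4$, the image $E=X(\mathcal C_0)$ has measure at least $2\sigma^2$ and lies in an interval $I$ of length $2$.

**Contact heights are dense.** Take $y\in\mathcal C_0$, $z=X(y)$ and $L_\pm=1\mp y$, so that $L_+L_-\ge\sigma$. Since the tangent at $y$ lies above $\Psi$, the function

$$
G(u)=\Psi(y+u)-\Psi(y)-u\Psi'(y)
$$

is non-positive. Its derivative is $G'(u)=X(y+u)-z-u$. The usual majorization argument [17] gives

$$
\bar\lambda_+=p\delta\int_0^{L_+}e^{-pu}e^{-pG'}du\ge p\delta\int_0^{L_+}e^{-pu}(1-pG')\,du\ge\delta\left(1-e^{-pL_+}\right).
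$$

The last step uses

$$
\int_0^{L_+}e^{-pu}G'\,du=e^{-pL_+}G(L_+)+p\int_0^{L_+}e^{-pu}G\,du\le0 .
$$

Reflection gives the same bound for $\bar\lambda_-$, which establishes Eq. (22).

We can now apply Eq. (26) with $|I|=2$, $\eta=\sigma^2$ and $\mu=\sigma^{1+\varepsilon\delta}$.

**Result 3.** *Let $0<\varepsilon\le1/4$ and $\varepsilon/2\le\sigma\le1/2$. Every rod satisfying Eq. (30) obeys*

$$
\ln S(T)\ge F_\varepsilon(T)+\left[(1+\varepsilon\delta)D+3\right]\ln\sigma+4\ln\varepsilon-16\tag{33}
$$

*whenever the right-hand side is non-negative.*

### B. The minimum quadrupole

**Sign.** If $M_2\le0$, then Eq. (30) holds for every $\varepsilon$. At fixed $\sigma$ and $MT$, the right-hand side of Eq. (33) behaves as $8\varepsilon^{-2}\ln(1/\varepsilon)$ when $\varepsilon\to0$, and so is unbounded. Finite entropy at any temperature therefore requires $M_2>0$.

**Astrophysical size.** Take $\varepsilon=0.13$, $\sigma=1/8$ and $T=T_{\rm H}$. Then $(1-4\sigma^2)Q_\varepsilon>0.1003$, and the right-hand side of Eq. (33) is

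$$
516.5-246.9-8.2-16>245>\ln10^{100}.
$$

For every density profile, therefore,

$$
S(T_{\rm H})\le10^{100}\quad\Longrightarrow\quad M_2>\frac{M^3}{10}.\tag{34}
$$

The hypothesis holds if $S\le S_{\rm BH}$ and $M\le10^{11}M_\odot$. Conversely, the $q$-metric with $q=-0.19$ and $r_0=3m$ has $S(T_{\rm H})<10^{78}$ and $M_2<0.175M^3$. The best possible constant in the astrophysical range thus lies between $0.10$ and $0.175$.

**Optimality.** Let $Q_*(S_0)$ be the infimum of $M_2/M^3$ over all rods and cavities with $S(T_{\rm H})\le S_0$. Fix $\nu>0$ and put $\varepsilon=2\nu\sqrt{\ln\ln S_0/\ln S_0}$. As $S_0\to\infty$,

$$
F_\varepsilon(T_{\rm H})\sim\nu^{-2}\ln S_0,\qquad D=o(\ln S_0),\qquad Q_\varepsilon\sim\tfrac23\varepsilon .
$$

For $\nu<1$ and fixed $\sigma$, Result 3 eventually gives $Q_*\ge(1-4\sigma^2)Q_\varepsilon$. For $\nu>1$, Result 2 eventually gives $Q_*\le Q_\varepsilon$. Letting $\nu\to1$ and $\sigma\to0$ proves

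$$
Q_*(S_0)=\Big(\frac43+o(1)\Big)\sqrt{\frac{\ln\ln S_0}{\ln S_0}}\,.\tag{35}
$$

The prolate $q$-metric is thus asymptotically the least deformed rod with a given entropy.

### C. Observational signatures

Equation (34) makes the proposal testable without a choice of profile. For a non-rotating object, a measurement of $M_2\le0.1M^3$ would exclude this whole class of self-regularized exteriors with $S\le S_{\rm BH}$. The threshold is far above the $10^{-4}$ precision quoted in Ref. [4] for LISA extreme mass ratio inspirals.

The sign is a second prediction. In the stationary extension used in Ref. [4], the multipoles given there imply

$$
\frac{M_2}{M^3}+\frac{J^2}{M^4}=-\frac23\,q\,(1-a_*^2)^{3/2}+O(q^2),
$$

where $a_*$ is the dimensionless spin. Negative $q$ then describes an object less oblate than Kerr. This last translation is phenomenological, since we have not counted modes in a rotating geometry.

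## VI. SUMMARY AND CONCLUSIONS

A static vacuum rod regulates its own thermal atmosphere when its density stays uniformly below the Schwarzschild value, and it fails to do so when the density averages to that value or more on any interval. For the $q$-metric this selects the prolate branch, whose entropy is given by Eq. (27). The deformation scale proposed in Ref. [4] survives on that branch, with the rigorous range (29).

The link between entropy and hair extends to all bounded non-negative rod densities. Finite entropy requires a prolate quadrupole, an astrophysical entropy requires $M_2>M^3/10$, and the optimal bound at large entropy is Eq. (35).

These statements concern a free probe field, and the condition $S\le S_{\rm BH}$ remains a physical hypothesis. The quadrupole bound does not cover negative densities, point masses, rotation or backreaction. Rotation is the most important of these for comparison with data.

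## APPENDIX A: KERNEL IDENTITIES AND ESTIMATES

**Derivation of Eq. (8).** Write $x=\zeta-z$ and $x'=\zeta'-z$, and let $R,R'$ be the corresponding distances. From $\cos\vartheta=(\rho^2+xx')/(RR')$ and $(RR')^2-(\rho^2+xx')^2=\rho^2(x-x')^2$, we obtain

$$
K=\frac{\rho^2}{RR'(RR'+\rho^2+xx')},\qquad \partial_\rho K=-\frac{\rho(\rho^2-xx')}{(RR')^3}.\tag{A1}
$$

The first expression in Eq. (8) therefore satisfies the equation for $\gamma_\rho$ in Eq. (2). It vanishes as $\rho\to\infty$, so it equals $\gamma$.

With $x=\rho\sinh\xi$ and $x'=\rho\sinh\xi'$,

$$
K\,d\zeta\,d\zeta'=\frac{d\xi\,d\xi'}{1+\cosh(\xi+\xi')}.\tag{A2}
$$

Hence $\int K\,d\zeta'=2/R$, and $-2U=\frac14\iint K[\lambda(\zeta)+\lambda(\zeta')]$. Adding $\gamma$ gives the second expression in Eq. (8).

**A comparison kernel.** Let $d=|\zeta-\zeta'|$. Define $\bar K=0$ when $xx'\ge0$. When $xx'<0$, define

$$
\bar K=2\int_0^{1/\rho}pe^{-pd}\,dp=\frac{2}{d^2}\left[1-(1+u)e^{-u}\right],\qquad u=d/\rho .
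$$

At fixed $d$, the angle $\vartheta$ is largest for the isosceles triangle, so $K\le2/(d^2+4\rho^2)$. The Taylor series through fourth order shows that $e^u\ge(1+u)(1+u^2/4)$. Together these imply $\bar K\ge K$ for $xx'<0$.

To integrate the difference, set $\rho=1$ and cut off at $|x|,|x'|<L$. By Eq. (A2),

$$
\frac14\iint_{xx'<0}(\bar K-K)=\lim_{L\to\infty}\left[\int_0^1(1-e^{-pL})^2\frac{dp}{p}-\ln\frac{1+\sqrt{1+L^2}}{2}\right]=\gamma_E,\tag{A3}
$$

$$
\frac14\iint_{xx'>0}K=\frac12\int_0^\infty\frac{\xi\,d\xi}{1+\cosh\xi}=\ln2 .\tag{A4}
$$

Both integrals are independent of $\rho$ by scaling.

**Derivation of Eqs. (10)–(12).** Define

$$
\mathcal R[f]=\frac14\iint(\bar K-K)f(\zeta)f(\zeta')\,d\zeta\,d\zeta' .
$$

Equations (A3) and (A4) give $\mathcal R[1]=\gamma_E-\ln2$ and $|\mathcal R[f]|\le(\gamma_E+\ln2)\sup f^2$. They also give the upper bound in Eq. (12).

Now write $K=\bar K-(\bar K-K)$ in Eq. (8). The integrals against $\bar K$ factorize into the averages (9), and they converge absolutely because $\lambda$ is bounded and compactly supported. This yields Eqs. (10) and (11).

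For the lower bound in Eq. (12), discard the non-negative contribution from $xx'<0$. For $xx'>0$, Eq. (A1) gives $K\le(\rho/R^2)(\rho/R'^2)$. Finally, for $f\ge0$,

$$
\int_0^\infty\frac{\rho\,f(z\pm x)}{\rho^2+x^2}\,dx\le\int_0^\infty\frac{2\rho\,f(z\pm x)}{(\rho+x)^2}\,dx=2\rho\int_0^\infty e^{-\rho p}\,\bar f_\pm(p)\,dp .
$$

Squaring, summing over the two sides and dividing by four completes the proof.
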